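\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\p}{\partial}
\newcommand{\sq}{\sqrt{-1}}

\title{Conjugate radius at one point and K\"ahler rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the volume comparison and rigidity theorem of Xiong and Yang for K\"ahler manifolds with positive holomorphic sectional curvature. The proof shows that its hypotheses already force the metric to be the Fubini--Study metric.
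\end{abstract}

\maketitle

\section{Introduction}

A lower curvature bound restricts the size of a manifold, and the largest size is often attained only by a model space. For a complete $m$-dimensional Riemannian manifold with $\mathrm{Ric}\ge (m-1)g$, Myers \cite{Mye41} and Bishop \cite{BC64} bounded the diameter and the volume by those of the unit sphere. Equality in either bound characterizes the sphere; for the diameter this is due to Cheng \cite{Che75}.

In K\"ahler geometry the model is $(\CP^n,\omega_{\FS})$, normalized here to have holomorphic sectional curvature $\HSC\equiv2$. Under a positive lower bound on the bisectional curvature, Li and Wang \cite{LW05} proved the comparison theorems, and Datar and Seshadri \cite{DS23} proved diameter rigidity, following work of Liu and Yuan \cite{LY18}. Under a positive lower bound on the Ricci curvature, the sharp volume bound is due to Zhang \cite{Zha22}.

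For the condition $\HSC\ge2$, Tsukamoto \cite{Tsu57} showed that the diameter is at most $\pi/\sqrt2$. Chu, Lee and Zhu \cite{CLZ26} observed that products of projective spaces can attain this bound. They proved rigidity when a point and a smooth complex hypersurface lie at distance $\pi/\sqrt2$.

This paper concerns the conjugate radius at a single point. All manifolds are connected, and $n$ is the complex dimension. For $p\in M$, let $\conj(M,p)$ be the infimum of those $t>0$ for which $\gamma(t)$ is conjugate to $p$ along some unit-speed geodesic $\gamma$ starting at $p$. Our aim is a simple proof of the following result.

\begin{thm}[Xiong--Yang {\cite[Theorem 1.1]{XY24}}]\label{volume}
Suppose that $(M,\omega_g)$ is a complete K\"ahler manifold, that $\HSC\ge2$, and that $\conj(M,p)\ge\pi/\sqrt2$ for some $p\in M$. Then
\begin{equation}\label{vol}
\Vol(M,\omega_g)\le\Vol(\CP^n,\omega_{\FS}),
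\end{equation}
with equality exactly when $(M,\omega_g)$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$.
\end{thm}

\noindent The original proof starts from the index form. It then uses Yang's inequality at minima of the holomorphic sectional curvature \cite[Lemma 6.1]{Yan18}, a Laplacian comparison, and a Bishop--Gromov argument. The equality case requires a further analysis of all Jacobi fields. Recently Datar and Seshadri \cite{DS26}, in an exposition of a proof which they attribute to ChatGPT, removed the assumption on the conjugate radius. That proof rests on a vanishing theorem for twisted cotensors, jet counting and Riemann--Roch.

We use none of these comparison or algebro-geometric arguments, and we do not recover the more general theorem of \cite{DS26}. Instead we prove the following statement, which contains both parts of Theorem \ref{volume} and to our knowledge is new.

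\begin{thm}\label{rigidity}
If $(M,\omega_g)$ is a complete K\"ahler manifold with $\HSC\ge2$, then every point $p\in M$ satisfies
\[
\conj(M,p)\le\frac{\pi}{\sqrt2}.
\]
Equality holds at one point if and only if $(M,\omega_g)$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$.
\end{thm}

\noindent The proof writes down the isometry. Up to a radial change of variable, it is $\exp_p$. The index form provides one Jacobi field along each geodesic from $p$, and this field makes the map holomorphic on each complex line through the origin. Such a map is holomorphic, and then the Gauss lemma and $d\omega_g=0$ determine the metric.

Several ingredients are borrowed. The test field in the index form is Tsukamoto's, and Xiong and Yang observed that it is a Jacobi field under their hypotheses. Chu, Lee and Zhu use the same field to construct a totally geodesic $\CP^1$ through two points at maximal distance, extending \cite{LY18}. The passage from lines to the whole space is a version of Forelli's theorem \cite{For77}, which we prove below in a few lines. Showing that an exponential map is holomorphic by way of complex lines is an idea from the work of Stoll \cite{Sto80} and Burns \cite{Bur82} on strictly parabolic manifolds.

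Apart from basic properties of geodesics and Jacobi fields, the only result we quote is the classification of simply connected complex space forms, which is also needed in \cite{XY24}.

\section{Jacobi fields and holomorphic isometries}

In this section we show that one Jacobi field along each geodesic from $p$ determines the K\"ahler metric. We write $\omega_g=g(J\cdot,\cdot)$ and $\sn_2(t)=\sin(\sqrt2\,t)/\sqrt2$. We identify $(T_pM,J,g_p)$ with $\C^n$, equipped with the real inner product $\langle z,w\rangle=\mathrm{Re}\sum_j z^j\bar w^j$. On the affine chart $\C^n\subset\CP^n$ we have $\omega_{\FS}=\sq\,\p\bar\p\log(1+|z|^2)$, so the metric at the point $z$ is
\begin{equation}\label{FS}
g_{\FS}(u,w)=2\,\mathrm{Re}\sum_{j,k}\left(\frac{\delta_{jk}}{1+|z|^2}-\frac{\bar z^jz^k}{(1+|z|^2)^2}\right)u^j\bar w^k.
\end{equation}

We begin with Forelli's theorem for smooth maps into a manifold.

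\begin{lemma}\label{forelli}
Let $F:\C^n\to M$ be a $C^\infty$ map into a complex manifold. If $\lambda\mapsto F(\lambda z)$ is holomorphic on $\C$ for every $z\in\C^n$, then $F$ is holomorphic.
\end{lemma}

\begin{proof}
Fix $z,w\in\C^n$, and set $G(\lambda,\mu)=F(\lambda(z+\mu w))$ and $f(\lambda)=G(\lambda,0)$. Let $\sigma(\lambda)$ be the $(1,0)$-part of $G_*(\p/\p\bar\mu)$ at $(\lambda,0)$. This is a section of the holomorphic vector bundle $f^*T^{1,0}M$ over $\C$. In local holomorphic coordinates on $M$, its components are
\[
\sigma^\alpha(\lambda)=\frac{\p G^\alpha}{\p\bar\mu}(\lambda,0)
=\bar\lambda\sum_j\bar w^j\,\frac{\p F^\alpha}{\p\bar z^j}(\lambda z).
\]
Since $\p G^\alpha/\p\bar\lambda\equiv0$, the first expression shows that $\sigma$ is holomorphic. Since the factor $\bar\lambda$ commutes with $\p/\p\lambda$, the second shows that $(\p/\p\lambda)^k\sigma^\alpha(0)=0$ for all $k\ge0$. Hence $\sigma\equiv0$ by the identity theorem. Taking $\lambda=1$, with $z$ and $w$ arbitrary, gives $\bar\p F=0$.
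\end{proof}

\begin{prop}\label{isometry}
Let $(M,\omega_g)$ be a complete K\"ahler manifold and $p\in M$. Suppose that $\sn_2(t)J\gamma'(t)$ is a Jacobi field along every unit-speed geodesic $\gamma:[0,\pi/\sqrt2]\to M$ with $\gamma(0)=p$. Put $\rho(s)=\sqrt2\arctan s$. Then the map
\[
F:\C^n\to M,\qquad F(z)=\exp_p\left(\frac{\rho(|z|)}{|z|}\,z\right),\qquad F(0)=p,
\]
is holomorphic and satisfies $F^*\omega_g=\omega_{\FS}$.
\end{prop}

\begin{proof}
The map $F$ is smooth, because $\rho(s)/s$ is a smooth function of $s^2$. Note also that
\begin{equation}\label{rho}
s\rho'(s)=\frac{\sqrt2\,s}{1+s^2}=\sn_2(\rho(s)).
\end{equation}

We first show that $F$ is holomorphic. Fix a unit vector $v$, and let $\gamma_\theta(t)=\exp_p(te^{\sq\theta}v)$. Both $\p_\theta\gamma_\theta(t)$ and $\sn_2(t)J\gamma_\theta'(t)$ are Jacobi fields along $\gamma_\theta$ with initial value $0$ and initial derivative $J\gamma_\theta'(0)$, so they coincide. The map $f(\lambda)=F(\lambda v)$ is given in polar coordinates by $f(se^{\sq\theta})=\gamma_\theta(\rho(s))$. By \eqref{rho},
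\[
\p_\theta f=\sn_2(\rho(s))\,J\gamma_\theta'(\rho(s))=J(s\,\p_sf).
\]
This is the Cauchy--Riemann equation for $f$ on $\C\setminus\{0\}$, and it extends to $0$ by continuity. By Lemma \ref{forelli}, $F$ is holomorphic.

Next we compute $F^*\omega_g$. The Gauss lemma \cite[Chapter 3, Lemma 3.5]{dC92} says that $d\exp_p$ preserves the inner product of a radial vector with any other vector. The map $z\mapsto\rho(|z|)z/|z|$ stretches radial vectors by $\rho'(|z|)$ and sends spheres about $0$ to spheres about $0$. Hence, at any point $z$ and for any $w\in\C^n$,
\[
(F^*g)(z,w)=\rho'(|z|)^2\langle z,w\rangle=\frac{2\langle z,w\rangle}{(1+|z|^2)^2}=g_{\FS}(z,w),
\]
where the last equality is \eqref{FS} with $u=z$. As $F$ is holomorphic, replacing $w$ by $-\sq\,w$ gives $(F^*\omega_g)(z,w)=\omega_{\FS}(z,w)$.

Thus the closed form $\eta=F^*\omega_g-\omega_{\FS}$ satisfies $\iota_E\eta=0$, where $E(z)=z$ is the real Euler vector field. Cartan's formula gives $\mathcal L_E\eta=d\iota_E\eta+\iota_Ed\eta=0$. So $\eta$ is invariant under dilations:
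\[
\eta_z(u,w)=\tau^2\,\eta_{\tau z}(u,w)\qquad\text{for all }\tau>0.
\]
Letting $\tau\to0$ yields $\eta=0$.
\end{proof}

\section{Volume comparison and rigidity}

In this section we prove Theorem \ref{rigidity} and deduce Theorem \ref{volume}. We use two textbook facts.

\begin{enumerate}
\item[(A)] (Index form theorem \cite[Chapter 10]{Lee18}.) Let $\gamma:[0,\ell]\to M$ be a unit-speed geodesic. If no $\gamma(t)$ with $0<t<\ell$ is conjugate to $\gamma(0)$, then every smooth normal field $W$ vanishing at both ends satisfies
\[
I_\gamma(W,W):=\int_0^\ell\left(|W'|^2-R(W,\gamma',\gamma',W)\right)dt\ge0,
\]
with equality only if $W$ is a Jacobi field. If some such $\gamma(t)$ is conjugate to $\gamma(0)$, then $\gamma$ is not minimizing.

\item[(B)] (Hawley--Igusa; see \cite[Chapter IX, \S7]{KN69}.) A complete simply connected K\"ahler manifold with $\HSC\equiv2$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$.
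\end{enumerate}

\begin{proof}[Proof of Theorem \ref{rigidity}]
It is standard that $(\CP^n,\omega_{\FS})$ has conjugate radius $\pi/\sqrt2$ at every point. So it suffices to assume $\conj(M,p)\ge\pi/\sqrt2$ and show that $(M,\omega_g)$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$.

Let $\gamma:[0,\pi/\sqrt2]\to M$ be a unit-speed geodesic starting at $p$, and let $W(t)=\sn_2(t)J\gamma'(t)$. The field $J\gamma'$ is parallel, and $R(J\gamma',\gamma',\gamma',J\gamma')\ge2$. By (A),
\begin{equation}\label{index}
0\le I_\gamma(W,W)\le\int_0^{\pi/\sqrt2}\left(\cos^2(\sqrt2\,t)-\sin^2(\sqrt2\,t)\right)dt=0,
\end{equation}
and therefore $W$ is a Jacobi field. By Proposition \ref{isometry}, $F:(\C^n,\omega_{\FS})\to(M,\omega_g)$ is a holomorphic local isometry. Hence $\HSC\equiv2$ on $F(\C^n)$.

Since $W(\pi/\sqrt2)=0$, no geodesic from $p$ minimizes beyond length $\pi/\sqrt2$. By the Hopf--Rinow theorem, the set $F(\C^n)=\exp_p\{v:|v|<\pi/\sqrt2\}$ is then dense in $M$. So $\HSC\equiv2$ on $M$, and by (B) the universal cover of $M$ is $(\CP^n,\omega_{\FS})$. A deck transformation is an automorphism of $\CP^n$, so it is induced by a linear map, and any eigenvector gives a fixed point. It is therefore the identity, and $(M,\omega_g)$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$.
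\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
By Theorem \ref{rigidity}, the hypotheses imply that $(M,\omega_g)$ is isometrically biholomorphic to $(\CP^n,\omega_{\FS})$. In particular \eqref{vol} holds with equality, and both assertions follow.
\end{proof}

\begin{remark}
The curvature bound enters only in \eqref{index}. It is therefore enough to assume it on the planes spanned by $\gamma'$ and $J\gamma'$, where $\gamma$ runs over the geodesics from $p$ of length at most $\pi/\sqrt2$.
\end{remark}

\begin{remark}
In the arXiv version of \cite{XY24}, a comment after Theorem 1.2 states that perturbing $\omega_{\FS}$ gives metrics with $\HSC\ge2$ whose conjugate radius is at least $\pi/\sqrt2$ at one point and smaller elsewhere. Theorem \ref{rigidity} shows that no such metric exists. For $n=1$ this is already visible from \eqref{index}, which forces the Gauss curvature to equal $2$ everywhere. The comment is not used in the proofs of \cite{XY24}.
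\end{remark}

\end{document}
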